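\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact bounds on high frequency sound damping in glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using only the positivity of the vibrational spectrum we derive a sharp
bound on the damping of sound in a harmonic glass, valid at any wave
vector and any strength of disorder. A wave can reach the Ioffe-Regel
limit only if non-affine relaxation removes at least 19.8\% of its
stiffness. For heterogeneous elastic media we obtain an explicit
condition on the moduli under which the entire longitudinal branch is
well defined. We also construct three-dimensional disordered solids, with
ordinary elastic constants, in which acoustic excitations of both
polarizations provably survive up to an arbitrarily large multiple of the
boson peak energy.
\end{abstract}

\maketitle

Two frequencies are commonly used to describe the THz dynamics of a
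glass. At the boson peak (BP), $\Omega_{BP}$, the reduced density of
states $g(\omega)/\omega^2$ has its largest excess over the Debye level.
At the Ioffe-Regel (IR) limit, $\Omega_{IR}$, the width $\Gamma$ of an
acoustic excitation of frequency $\Omega$ reaches $\Omega/\pi$, and the
mean free path has fallen to half a wavelength. The two nearly coincide
for longitudinal sound in many glasses \cite{ruffle}, and they are tied
together in soft potential and random matrix theories
\cite{parshin,conyuh}.

Metallic glasses are the best known exception. Scopigno {\it et al.}
\cite{scopigno} found by inelastic x-ray scattering that longitudinal
sound in Ni$_{33}$Zr$_{67}$ is well defined far above the peak, quoting
$\hbar\Omega_{IR}=7$ meV against $\hbar\Omega_{BP}=3$ meV \cite{note}.
Later measurements on alloys agree \cite{baldi}. Simulations placed the
{\it transverse} limit at the BP \cite{shintani,monaco}, which remains
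the prevailing view \cite{rasmussen}, although some spring networks
depart from it \cite{nie}. The longitudinal limit lies about three times
higher in a Lennard-Jones glass \cite{monaco}, and it stays finite at
unjamming, where the shear modulus vanishes \cite{wang}. Buchenau and
Schober attributed the weak damping in metals to their weak BP and their
large ratio of sound velocities, $v_L^2/v_T^2\simeq5.1$ \cite{buchenau}.
On the theoretical side, heterogeneous elasticity has been solved in mean
field approximations \cite{het}, and Szamel and Flenner obtained an exact
damping coefficient at small wave vector \cite{szamel}. The IR limit,
however, is a regime of strong scattering, where these methods are not
controlled. To our knowledge there is no proved condition under which
sound must stay below it.

In this letter we give such a condition. It involves only two static
stiffnesses of the wave, it holds in every stable harmonic solid, and its
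threshold is optimal. We then evaluate it, to all orders in the disorder
and at all wave vectors, for heterogeneous elasticity. With the velocity
ratio of a metallic glass and a uniform bulk modulus, log-normal
fluctuations of the shear modulus as large as 97\% of the mean cannot
bring longitudinal sound to the IR limit, whatever their spatial
correlations. Finally, we exhibit solids in which both the BP and the
survival of sound above it can be proved. They rule out any general law
$\Omega_{IR}\le C\,\Omega_{BP}$, for either polarization and any
constant $C$.

Let $D$ be the mass-weighted dynamical matrix of $N$ atoms, with modes
$|n\rangle$ and frequencies $\omega_n>0$. Uniform translations are
projected out. Let $|Q\rangle$ be the normalized plane wave with
components proportional to
$\sqrt{m_j}\,{\bf e}\,e^{i{\bf Q}\cdot{\bf r}_j}$, where ${\bf e}$ is
the polarization. For x-rays $\sqrt{m_j}$ is replaced by
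$f_j/\sqrt{m_j}$, with $f_j$ the form factor; the general bound below
holds for any unit vector. Suppose that each atom is tied to its site by
a spring $m_js^2$. The static response to a sinusoidal force then defines
a stiffness $\Omega_s^2(Q)$:
\begin{equation}
\langle Q|(D+s^2)^{-1}|Q\rangle=\frac{1}{\Omega_s^2+s^2}.
\label{def}
\end{equation}
For a positive matrix $A$, the minimum of $\langle u|A|u\rangle$ at
$\langle Q|u\rangle=1$ is $1/\langle Q|A^{-1}|Q\rangle$. Hence
\begin{equation}
\Omega_s^2=\min_{\langle Q|u\rangle=1}
\left[\langle u|D|u\rangle+s^2\|u-Q\|^2\right].
\label{var}
\end{equation}
The tethers hinder the non-affine displacement $u-Q$. The stiffness
therefore increases with $s$, from the relaxed value $\Omega_0^2$ studied
in Refs.~\cite{baumgarten,lerner} to the affine (Born) value
$\Omega_\infty^2=\langle Q|D|Q\rangle$. We write
$r_s(Q)=\Omega_0^2/\Omega_s^2$. The tethers serve only to define this
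ratio, and the dynamics is always that of the free glass.

The classical one-phonon part of $S(Q,\omega)$ gives mode $n$ the
normalized weight $p_n=\Omega_0^2|\langle n|Q\rangle|^2/\omega_n^2$. Its
second moment is $\Omega_0^2$, which we take as the squared frequency of
the excitation. Its Fourier transform is
$F(Q,t)=\sum_np_n\cos\omega_nt$. We measure the damping by the depth of
the first swing of this function,
\begin{equation}
R(Q)=-\min_{0\le t\le2\pi/\Omega_0}F(Q,t).
\end{equation}
For the damped harmonic oscillator (DHO) used to fit experiments,
$\Omega_0=\Omega$ and
$F=e^{-\Gamma t/2}[\cos\tilde\Omega t+(\Gamma/2\tilde\Omega)
\sin\tilde\Omega t]$, with $\tilde\Omega^2=\Omega^2-\Gamma^2/4$. The
lowest value of $F$ is $-e^{-\pi\Gamma/2\tilde\Omega}$, at
$t=\pi/\tilde\Omega$. The condition $\Gamma<\Omega/\pi$ is thus exactly
\begin{equation}
R>R_c=e^{-\pi/\sqrt{4\pi^2-1}}=0.6026\ldots
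\label{IR}
\end{equation}
We call an excitation well defined when Eq.~(\ref{IR}) holds. This needs
no fit, and it keeps the meaning of the criterion for any line shape: a
fraction $R_c^2\simeq1/e$ of the intensity survives half a period. For
lines far from a DHO it need not agree with a criterion based on the
width at half maximum.

Our main result is the following. Let $b=\pi^2/4-2$. For every $Q$, and
every $s$ such that $\Omega_s^2\le bs^2$, including $s=\infty$,
\begin{equation}
R(Q)\ \ge\ 2r_s(Q)-1 .
\label{main}
\end{equation}
The proof has two steps. The first is the inequality
\begin{equation}
\cos^2\frac{\pi x}{2}\le\frac{(1-x^2)^2}{1+bx^2},\qquad x\ge0 .
\label{cos}
\end{equation}
For $x>3$ the right side exceeds one. For $x\le3$ we use Euler's product
$\cos(\pi x/2)=\prod_{k\ {\rm odd}}(1-x^2/k^2)$. Each factor with
$k\ge3$ lies between $0$ and $e^{-x^2/k^2}$, and the sum of $k^{-2}$ over
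these $k$ is $\pi^2/8-1=b/2$. Their squared product is therefore at most
$e^{-bx^2}\le1/(1+bx^2)$, which gives Eq.~(\ref{cos}).

The second step starts from the partial fraction expansion
\begin{equation*}
\frac{(1-\omega^2/\Omega_s^2)^2}{\omega^2(1+\omega^2/s^2)}
=\frac{1}{\omega^2}+\frac{s^2}{\Omega_s^4}
-\frac{(\Omega_s^2+s^2)^2}{\Omega_s^4(\omega^2+s^2)} .
\end{equation*}
We set $\omega=\omega_n$ and sum with weights $|\langle n|Q\rangle|^2$.
By Eq.~(\ref{def}) the right side becomes $\Omega_0^{-2}-\Omega_s^{-2}$,
so that
\begin{equation}
\sum_np_n\frac{(1-\omega_n^2/\Omega_s^2)^2}{1+\omega_n^2/s^2}=1-r_s .
\label{sum}
\end{equation}
Now take $t=\pi/\Omega_s\le\pi/\Omega_0$ and $x_n=\omega_n/\Omega_s$.
Then $1+F(Q,t)=2\sum_np_n\cos^2(\pi x_n/2)$. The hypothesis on $s$ gives
$bx_n^2\ge\omega_n^2/s^2$. Equations (\ref{cos}) and (\ref{sum}) thus
give $1+F\le2(1-r_s)$, which proves Eq.~(\ref{main}).

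It follows that the excitation is well defined whenever
\begin{equation}
r_s(Q)>r_c=\frac{1+R_c}{2}=0.8013\ldots\quad{\rm at}\ \ s=\tfrac53\Omega_0 .
\label{crit}
\end{equation}
The hypothesis on $s$ is then automatic, because
$\Omega_s^2<1.25\,\Omega_0^2$ while $bs^2>1.29\,\Omega_0^2$. Since
$r_s\ge r_\infty$, the simpler condition $r_\infty>r_c$ is also
sufficient. A wave that loses less than 19.8\% of its Born stiffness by
non-affine relaxation cannot be at the IR limit.

The bound is sharp. Consider a wave coupled to one soft oscillator, with
weight $r$ at a frequency $\omega_a$ and weight $1-r$ at a frequency
tending to zero. In this limit $\Omega_0^2=r\omega_a^2$,
$\Omega_s=\omega_a$ for all $s>0$, and $F=1-r+r\cos\omega_at$. Equality
holds in Eq.~(\ref{main}), so $r_c$ cannot be lowered.

At $s=\infty$ only the second and fourth moments of the spectrum enter,
and Eq.~(\ref{main}) belongs to the family of moment bounds introduced by
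Platz and Gordon \cite{platz}. Positivity has also been used to bound
real-time quantities by imaginary-time data \cite{lawrence}. The
advantage of a finite $s$ is that it discounts relaxation much faster
than the wave. The DHO shows this clearly, the proof being unchanged for
a continuous spectrum. Its fourth moment is infinite, so the $s=\infty$
bound is empty. But $\Omega_s^2=\Omega^2+s\Gamma$, and Eq.~(\ref{crit})
holds up to $\Gamma=0.148\,\Omega$, within a factor 2.2 of the true
limit.

We can also say which modes must do the relaxing. Let $|k\rangle$ and
$\nu_k$ be the modes and frequencies of $D$ restricted to the complement
of $|Q\rangle$; the $\nu_k$ interlace the $\omega_n$. The minimum in
Eq.~(\ref{var}) equals
$\Omega_\infty^2-\sum_k|\langle k|D|Q\rangle|^2/(\nu_k^2+s^2)$, whence
\begin{equation}
\frac{1}{r_s}-1=\Delta\sum_kw_k\frac{s^2}{s^2+\nu_k^2},\qquad
\Delta=\frac{1}{r_\infty}-1 .
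\end{equation}
Here $w_k\propto|\langle k|D|Q\rangle|^2/\nu_k^2$, with $\sum_kw_k=1$, is
the share of mode $k$ in the non-affine softening
\cite{lemaitre,szamel}. Let $W$ be the total share of the modes below
$2\Omega_0$. At $s=5\Omega_0/3$ the sum is at most $W+25(1-W)/61$. A wave
at or beyond the IR limit violates Eq.~(\ref{crit}), so it must have
\begin{equation}
W\ge\frac{0.420}{\Delta}-\frac{25}{36}.
\label{share}
\end{equation}

\begin{table}
\caption{Relaxed and Born bulk and shear moduli of three simulated
glasses, from Ref.~\cite{mizuno} (GPa for silica, reduced units
otherwise), and the resulting longitudinal and transverse ratios
$r_\infty$ at $Q\to0$. The threshold is $r_c=0.801$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $K$ & $K_\infty$ & $G$ & $G_\infty$ & $r_\infty^L$ & $r_\infty^T$\\
\hline
Soft spheres & 40.8 & 40.8 & 6.21 & 14.7 & 0.813 & 0.42\\
Lennard-Jones & 61.2 & 61.7 & 13.6 & 35.8 & 0.725 & 0.38\\
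Silica & 40.9 & 172 & 30.5 & 104 & 0.263 & 0.29\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows that these constants fall in the physically
relevant range. At $Q\to0$, $r_\infty$ is the ratio of the relaxed to the
Born modulus, with $M=K+4G/3$ for longitudinal waves. In the two close
packed glasses, the usual models of alloys, compression is almost affine.
The soft sphere value exceeds $r_c$, so a longitudinal crossover requires
the static ratio itself to decrease with $Q$. With the Lennard-Jones
value, Eq.~(\ref{share}) gives $W\ge0.41$. A longitudinal crossover at
the BP would then need 41\% of all the softening to come from modes below
$2\Omega_{BP}$. The Debye count of such modes is only 1--6\%, since
$\Omega_{BP}$ is typically 0.1--0.2 of the Debye frequency
\cite{rasmussen}. For silica, and for transverse waves in all three
glasses, Eq.~(\ref{share}) imposes nothing. These are the cases in which
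a crossover near the BP is reported. This comparison is only an estimate,
because it uses $Q\to0$ moduli at small but finite $Q$.

For heterogeneous elasticity the $Q$ dependence can be controlled
exactly. We take a periodic cubic lattice of $N$ cells, of unit side and
mass, with arbitrary positive moduli $K_{\bf x}$ and $G_{\bf x}$:
\begin{equation}
\langle u|D|u\rangle=\sum_{\bf x}\left[K_{\bf x}|{\rm tr}\,\epsilon|^2
+2G_{\bf x}|\epsilon'|^2\right].
\label{model}
\end{equation}
Here $\epsilon'$ is the traceless part of the strain. As in staggered
grid schemes \cite{virieux}, $u_\alpha({\bf x})$ sits on the link from
${\bf x}$ to ${\bf x}+\hat\alpha$. The strain is
$\epsilon_{\alpha\alpha}=\nabla^-_\alpha u_\alpha$ and
$2\epsilon_{\alpha\beta}=\nabla^+_\alpha u_\beta+\nabla^+_\beta u_\alpha$
for $\alpha\ne\beta$, where $\nabla^\pm$ are forward and backward
differences. For uniform moduli, the wave
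$u_\alpha=N^{-1/2}a_\alpha e^{i{\bf Q}\cdot({\bf x}+\hat\alpha/2)}$ gives
\begin{equation}
E_{K,G}({\bf a})=Gq^2|{\bf a}|^2+(K+G/3)|{\bf q}\cdot{\bf a}|^2 ,
\label{uniform}
\end{equation}
with $q_\alpha=2\sin(Q_\alpha/2)$ and $q^2\le12$. Longitudinal and
transverse mean parallel and perpendicular to ${\bf q}$.

Let $K_V,G_V$ be the arithmetic means of the moduli and $K_R,G_R$ their
harmonic means, and put $M_{V,R}=K_{V,R}+4G_{V,R}/3$. Then, for every
realization of the disorder and every $Q\ne0$,
\begin{equation}
M_Rq^2\le\Omega_0^2\le\Omega_\infty^2=M_Vq^2
\label{VR}
\end{equation}
for longitudinal waves. The same holds for transverse waves with $G$ in
place of $M$. This is the Voigt-Reuss argument \cite{hill} carried to
finite $Q$. The equality holds because $|{\rm tr}\,\epsilon|$ and
$|\epsilon'|$ are uniform in a plane wave. For the lower bound, the
Cauchy-Schwarz inequality gives, for any field $\phi$,
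\begin{equation*}
\sum_{\bf x}G_{\bf x}|\phi_{\bf x}|^2\ge
G_R\Big|N^{-1/2}\sum_{\bf x}e^{-i{\bf Q}\cdot{\bf x}}\phi_{\bf x}\Big|^2 ,
\end{equation*}
and likewise for $K$. Applied to each strain component, this yields
$\langle u|D|u\rangle\ge E_{K_R,G_R}({\bf a})$, where ${\bf a}$ is the
Fourier amplitude of $u$ at ${\bf Q}$. The constraint in Eq.~(\ref{var})
is ${\bf e}\cdot{\bf a}=1$, and Eq.~(\ref{VR}) follows. The proof is the
same in the continuum, with ${\bf q}={\bf Q}$.

Equations (\ref{main}) and (\ref{VR}) give, throughout the zone,
\begin{equation}
R_L(Q)\ge\frac{2M_R}{M_V}-1,\qquad R_T(Q)\ge\frac{2G_R}{G_V}-1 .
\label{allQ}
\end{equation}
If $M_R/M_V>r_c$, the longitudinal branch has no IR crossover at all. In
the usual version of the theory $K$ is uniform \cite{het}. Then
$K>5.38\,G_V$ suffices for {\it any} shear disorder, since $M_R\ge K$.
More generally the condition reads
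$G_V/G_R-1<\frac34(r_c^{-1}-1)M_R/G_R$. A macroscopically isotropic
medium of this kind has bulk modulus $K$ and shear modulus at least
$G_R$, so $M_R/G_R\ge v_L^2/v_T^2$. The whole branch is therefore well
defined if
\begin{equation}
\frac{G_V}{G_R}-1<0.185\,\frac{v_L^2}{v_T^2}.
\label{vel}
\end{equation}
For a log-normal distribution the left side is the relative variance of
$G$. With $v_L^2/v_T^2=5.1$ it may be as large as 0.943, a standard
deviation of 97\% of the mean. Equation (\ref{vel}) puts the explanation
proposed in Ref.~\cite{buchenau} in exact form.

It remains to show that such media can have a BP far below the top of the
branch. We take $K$ uniform and $G=1$, except in non-overlapping cubes of
$10^3$ cells. These are placed at random, fill a fraction $c$ of the
volume, and have $G=\kappa c<1$. Then
\begin{equation}
G_V\le1,\qquad G_R=\frac{1}{1-c+1/\kappa}\ge\frac{\kappa}{1+\kappa},
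\label{means}
\end{equation}
so Eq.~(\ref{allQ}) bounds the damping independently of $c$. Let
${\cal N}(\omega)$ be the fraction of modes up to frequency $\omega$, for
large $N$. We locate the BP at the maximum of
$h(\omega)={\cal N}(\omega)/\omega^3$, which avoids any assumption on the
smoothness of $g$. Since $3h$ is a weighted average of $g/\omega^2$ over
$[0,\omega]$, the latter reaches at least $3h(\Omega_{BP})$ at or below
$\Omega_{BP}$. Put $\omega_1=\sqrt{12\kappa c}$. We show that, whenever
$c/\omega_1^3>0.35$,
\begin{equation}
\Omega_{BP}<2\omega_1,\qquad h(\Omega_{BP})\ge0.4\,c/\omega_1^3 .
\label{BP}
\end{equation}

For the height, label the cells of a soft cube by $\{-1,\dots,8\}^3$.
Consider displacements supported on the 1944 links that join the 729
sites $\{0,\dots,8\}^3$. Their strain vanishes outside the cube. The
condition ${\rm tr}\,\epsilon=0$ imposes 728 independent constraints and
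leaves 1216 fields per cube. Any combination of these fields, over all
cubes, feels only the modulus $\kappa c$. By Eq.~(\ref{uniform}) it obeys
$\langle u|D|u\rangle\le\omega_1^2\|u\|^2$. There are $cN/1000$ cubes and
$3N$ modes, so the min-max principle gives
${\cal N}(\omega_1)\ge1216\,c/3000>0.4\,c$.

For the position, note that $\epsilon'$ has five components. Thus $D$
differs from the uniform lattice with $G=1$ by a matrix of rank at most
$5cN$. In that lattice every mode has $\omega\ge q\ge2|{\bf Q}|/\pi$, so
the fraction of its modes up to $\omega$ is at most $\pi\omega^3/48$.
Hence
\begin{equation*}
h(\omega)\le\frac{\pi}{48}+\frac{5c}{3\omega^3}.
\end{equation*}
For $\omega\ge2\omega_1$ and $c/\omega_1^3>0.35$ this is less than
$0.4\,c/\omega_1^3\le h(\omega_1)$, which proves Eq.~(\ref{BP}).

The macroscopic sound velocities are at least those of the uniform
lattice with moduli $K$ and $G_R$. The Debye level of $h$ therefore
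satisfies $h_D\le(2G_R^{-3/2}+M_R^{-3/2})/18\pi^2$, which stays bounded
as $c\to0$. At the zone corner, Eqs.~(\ref{VR}) and (\ref{BP}) give
\begin{equation}
\frac{\Omega_0^L}{\Omega_{BP}}>\sqrt{\frac{M_R}{4\kappa c}},\qquad
\frac{\Omega_0^T}{\Omega_{BP}}>\sqrt{\frac{G_R}{4\kappa c}} .
\label{ratio}
\end{equation}

As a first example take $K=4$, which gives the matrix a metallic Poisson
ratio of 0.385, and $\kappa=1/3$. Then $M_R\ge13/3$ and
$M_R/M_V\ge13/16>r_c$. For $c=0.04$ one has $\omega_1=0.4$,
$h(\Omega_{BP})\ge0.25$ and $h_D\le0.091$. At least 1.6\% of the modes
lie at or below $\omega_1$, and the peak is at least 2.7 times the Debye
level. Yet every longitudinal wave is well defined, up to more than
$9\,\Omega_{BP}$. For $c=0.01$ the last two figures become 5.5 and 18.

As a second example take any $K$ and any fixed $\kappa\ge5$. Now
$M_R/M_V\ge G_R/G_V\ge5/6>r_c$, so neither polarization ever reaches the
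IR limit. As $c\to0$, the height of the peak and both ratios in
Eq.~(\ref{ratio}) grow at least as $c^{-1/2}$. The macroscopic shear
stiffness stays between $5/6$ and $1$, in contrast with unjamming. The
conclusion does not depend on the convention (\ref{IR}). Indeed, by
Eq.~(\ref{sum}) the mean square of $1-\omega^2/\Omega_\infty^2$ over each
line is at most $1/(1+\kappa)$, which can be made as small as desired.
These solids are counterexamples and are not meant as models of an alloy;
the second needs a very small $c$. They show that the coincidence of the
BP with the transverse limit must come from the particular disorder of
quenched glasses, since it does not follow from the presence of a peak.

In summary, we have derived a sharp static bound on sound damping that
holds in every harmonic glass. The survival of acoustic excitations above
the boson peak, observed in Ni$_{33}$Zr$_{67}$, is now proved in a class
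of three-dimensional disordered solids, where it extends over the whole
zone, to both polarizations and to arbitrarily large
$\Omega/\Omega_{BP}$. The criterion is sufficient but not necessary, and
we have not computed $\Omega_{IR}$ for Ni$_{33}$Zr$_{67}$ itself. For an
atomistic model of that alloy, Eq.~(\ref{crit}) would give a rigorous
lower bound on it from two static linear response calculations per wave
vector.

\end{document}
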